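\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\begin{document}

\title{Indirect Backscattering to All Orders in Quantum Point Contacts with
Soft Disorder: Exact Transmission Statistics and Localization Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Indirect backscattering via randomly distributed quasilocalized states in a
quantum point contact is treated without assuming that the states scatter
independently. For isotropic coupling to the open modes, the joint distribution
of all transmission eigenvalues is found exactly, at any contact length $L$,
any number of modes $n$, and for an arbitrary distribution of level widths. It
differs from that of a wire with weak scatterers. All Lyapunov exponents are
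obtained in closed form, and the localization length $\xi$ equals exactly $n$
mean free paths. The conductance deviation averaged over a plateau is shown to
be a shifted and rescaled compound Poisson variable, with an interference error
of order $\sqrt{L/\xi}$ in units of the Poisson width. The known Poisson law is
recovered for a short contact with narrow levels of equal width.
\end{abstract}
\maketitle

\section{Introduction}\label{s.0}

The conductance of a quantum point contact (QPC) is quantized in steps of
$2e^2/h$ \cite{WW}, and the steps deteriorate when the contact is made longer.
In a GaAs-AlGaAs structure the potential of the remote donors varies slowly
over a Fermi wavelength. Glazman and Jonson \cite{GJ} showed that direct
reflection by such soft disorder affects mainly the highest open mode. Laughton
{\em et al.} \cite{Laughton} identified another mechanism: a well in a closed
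subband binds a quasilocalized state, through which an electron can reverse its
direction without a large momentum transfer. Gurvitz and Levinson \cite{GL}
derived the Breit-Wigner dip produced by one such state.

Zagoskin, Rashkeev, Shekhter and Wendin (ZRSW) \cite{ZRSW} built a statistical
theory of this indirect backscattering. They added up the dips of different
states and assigned the same width to all of them. The conductance deviation
$g_n$, averaged over the $n$-th plateau, is then $\gamma n$ times a Poisson
variable with mean $\kappa L$. Here $\kappa$ is the number of states per unit
length that cross the Fermi level on the plateau, and $\gamma n$ is the
contribution of one state. Multiple scattering between the states was
neglected, and the localization length was only estimated from below.

Coherent multiple scattering in a wire is usually described by the
Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{DMPK,RMP}, which Beenakker
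and Melsen \cite{BM} applied to a constriction with disordered leads.
H\"uffmann \cite{Huff} recognized it as diffusion on a symmetric space. It was
solved by Beenakker and Rejaei \cite{BR} in the absence of time-reversal
symmetry, and by Caselle \cite{Caselle} in terms of spherical functions.
Recently Grabsch \cite{Grabsch} found all Lyapunov exponents of a multichannel
wire with Gaussian white-noise disorder in the unitary class. These theories do
not cover our problem, since a quasilocalized state at resonance reflects one
mode completely, however weakly it is coupled. The transfer matrix therefore
evolves by jumps.

Randomly detuned resonances act as disorder with a Cauchy tail, as in the Lloyd
model \cite{Lloyd}. For one channel, Deych {\em et al.} \cite{DLA} and Titov
and Schomerus \cite{TS} studied the fluctuations of the Lyapunov exponent, and
Comtet, Texier and Tourigny \cite{CTT} obtained their generating function. For
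several channels the solution of the Lloyd model gives the sum of the
exponents, which does not determine the localization length \cite{Thouless}. To
our knowledge, neither the individual exponents nor the transmission statistics
have been found for multichannel disorder of this kind.

In this paper we solve the ZRSW model, with isotropic couplings, for all $n$
and $L$.

In Sec.~\ref{s.1} we define the model and calculate the effect of attaching one
quasilocalized state to an arbitrary conductor.

In Sec.~\ref{s.2} we derive the joint distribution of the transmission
eigenvalues, Eqs.~(\ref{Psi}) and (\ref{joint}). This is our main result.

In Sec.~\ref{s.3} we obtain the Lyapunov spectrum and the localization length,
Eqs.~(\ref{Lambda}) and (\ref{xi}).

In Sec.~\ref{s.4} we return to the plateau average and show how interference
modifies the Poisson law, Eqs.~(\ref{mean}) and (\ref{law}). The results are
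compared with the ZRSW and DMPK theories in Sec.~\ref{s.A}.

\section{Multiple scattering by quasilocalized states}\label{s.1}

We measure the conductance $G$ in units of $2e^2/h$. A sweep of the gate
voltage across the $n$-th plateau moves the Fermi energy $E$ relative to the
levels by the intermode distance $\Delta$, so that
\begin{equation}
g_n=\frac1\Delta\int_0^\Delta dE\,[n-G(E)] .
\end{equation}
The model contains $n$ propagating modes and quasilocalized states (Q-states),
and is time-reversal symmetric. We make three assumptions.

(i) The Q-states are pointlike. Their positions $z\in[0,L]$ and energies
$\epsilon\in\mathbb R$ form a Poisson process of density $\kappa/\Delta$. Their
widths $W$ are independent and identically distributed, with a finite mean. We
put $\delta=\pi W/2\Delta$, so that $\av\delta=\gamma n$ in the notation of
Ref.~\cite{ZRSW}.

(ii) A Q-state is coupled to the right-moving modes by a vector $\sqrt{W/2}\,u$
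and to the left-moving ones by its complex conjugate. The vectors $u$ are
independent and uniform on the unit sphere of $\mathbb C^n$. This makes precise
the equivalence of modes and the random phases assumed by ZRSW. It holds, for
example, if the matrix elements are independent complex Gaussian variables of
equal variance.

(iii) There is no direct backscattering. Forward propagation is described by
any given unitary matrix that depends on $z$ and $E$. We absorb it into the
vectors $u$, which at each energy leaves their distribution unchanged.

Let $A_\pm$ and $A'_\pm$ be the amplitudes of the right- and left-moving waves
on the left and on the right of one Q-state. With the detuning
$\eta=2(E-\epsilon)/W$, the Breit-Wigner scattering matrix reads
\begin{equation}
A_+'=A_+-icu,\qquad A_-=A_-'-ic\bar u,\qquad
(\eta+i)c=u^\dagger A_++u^TA_-' . \label{BW}
\end{equation}
One mode is reflected, with probability $R=1/(1+\eta^2)$. On the standing
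waves $A_+=A$, $A_-=\bar A$, the corresponding transfer matrix acts as
\begin{equation}
M_\eta A=A-\frac{2i}{\eta}\,u\,\re(u^\dagger A). \label{Meta}
\end{equation}
It belongs to the group ${\rm Sp}(2n,\mathbb R)$ of symplectic maps of
$\mathbb C^n=\mathbb R^{2n}$, whose maximal compact subgroup is ${\rm U}(n)$.
A matrix $M$ in this group has singular values $e^{\pm x_p}$, with
$x_1\ge\dots\ge x_n\ge0$. The transmission eigenvalues are
$T_p=1/\cosh^2x_p$, and $G=\sum_pT_p$ \cite{RMP}.

At a fixed energy the detunings of all Q-states form a Poisson process with
intensity $s\,d\eta/\pi$, where
\begin{equation}
s=\kappa\gamma nL=n\sigma,\qquad \sigma=L/l,\qquad l=1/\kappa\gamma .
\end{equation}
The statistics at a fixed energy thus depends on the widths only through their
mean. The transfer matrix $M$ of the contact is the ordered product of the
factors (\ref{Meta}) with $|\eta|<\eta_0$, in the limit $\eta_0\to\infty$. This
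limit exists in probability: the sum of the increments $M_\eta-1$ tends to a
symmetric matrix-valued Cauchy process in $z$, and the product tends to its
stochastic exponential \cite{Protter}. The distribution of $M$ is invariant
under conjugation by ${\rm U}(n)$.

Now let us attach one Q-state to the left end of a conductor with reflection
matrix $r=r^T$, so that $M\to MM_\eta$. We denote $T=1-r^\dagger r$,
$D=\det T=\prod_pT_p$, and
\begin{equation}
q=u^Tru,\qquad \zeta=1+q,\qquad \tau=u^\dagger Tu,\qquad y=u^TrTu,\qquad
b=\bar u+ru .
\end{equation}
The real parts of $q$ and $\zeta$ are written $q_1$ and $\zeta_1$. Note that
$|q|^2\le|ru|^2=1-\tau<1$.

Inserting $A_-'=rA_+'$ into (\ref{BW}) gives $ic=b^TA_+/(\zeta-i\eta)$. The map
$A_+\to A_+'$ then has the determinant $-i\eta/(\zeta-i\eta)$, because
$b^Tu=\zeta$. Hence the new values of $r$ and $D$ are
\begin{equation}
r'=r-\frac{bb^T}{\zeta-i\eta},\qquad
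D'=D\,(1-R)\left|1+\frac{q}{1-i\eta}\right|^{-2}. \label{add}
\end{equation}
To find the new conductance $G'=n-\tr r'^\dagger r'$ we use
\[
|b|^2=2\zeta_1-\tau,\qquad b^Tr^\dagger b=2\zeta_1-2\tau-y,\qquad
\frac{1}{|\zeta-i\eta|^2}=\frac1{\zeta_1}\re\frac1{\zeta-i\eta},
\]
and obtain
\begin{equation}
G-G'=\re\frac{h}{\zeta-i\eta},\qquad
h=\frac{|b|^4}{\zeta_1}-2b^Tr^\dagger b=\frac{\tau^2}{\zeta_1}+2y .
\label{dG}
\end{equation}

As $\eta$ runs over the real axis, $1/(\zeta-i\eta)$ runs over a circle of
diameter $1/\zeta_1$, so that $G'$ sweeps an interval of length $|h|/\zeta_1$.
On the other hand, any two of the matrices $r'$ differ by a matrix of rank one.
Their singular values therefore interlace. Since they lie in $[0,1]$, the two
conductances differ by at most one. This gives
\begin{equation}
|h|\le\zeta_1\le2 . \label{hbound}
\end{equation}
The approximation of independent scatterers amounts to setting $h=\zeta=1$.

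\section{Statistics of transmission eigenvalues}\label{s.2}

We first recall the required facts of harmonic analysis \cite{Helgason}. Let
$e_1,\dots,e_n$ be the mode basis of $\mathbb C^n$. Define $H_p(M)$ so that
$\exp(H_1+\dots+H_p)$ is the volume spanned by $Me_1,\dots,Me_p$ in
$\mathbb R^{2n}$. The spherical functions are
\begin{equation}
\phi_k(M)=\int_{{\rm U}(n)}dU\,\exp\Big[2\sum_p(ik_p-\rho_p)H_p(MU)\Big],
\qquad \rho_p=\frac{n+1-p}{2}. \label{phi}
\end{equation}
They depend on $M$ only through the $x_p$, satisfy $|\phi_k|\le1$ for real $k$,
and obey the product formula
$\int dU\,\phi_k(MUM')=\phi_k(M)\phi_k(M')$.

We also need the formula of Berezin, Unterberger and Upmeier \cite{UU} (see
Theorem 3.2 of Ref.~\cite{Zhang}). For $\nu>n$ and real $k$, with $dM$ the Haar
measure,
\begin{equation}
B_\nu(k)\equiv\frac{\int dM\,D^\nu\phi_k}{\int dM\,D^\nu}
=\prod_{p=1}^n\prod_\pm
\frac{\Gamma(\nu-\frac n2\pm ik_p)}{\Gamma(\nu-\frac n2\pm\rho_p)} .
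\label{Berezin}
\end{equation}

For a single Q-state, $\sinh^2x_1=\lambda\equiv\eta^{-2}=R/(1-R)$ and the other
$x_p$ vanish. We write $\phi_k(\lambda)$ for $\phi_k(M_\eta)$. By the product
formula, the average of $\phi_k(M)$ over the vectors $u$ factorizes over the
Q-states. The Poisson average then gives
\begin{equation}
\av{\phi_k(M)}=e^{-s\Psi(k)},\qquad
\Psi(k)=\int_0^\infty\frac{d\lambda}{\pi\lambda^{3/2}}\,[1-\phi_k(\lambda)] .
\label{LK}
\end{equation}
The cutoff $\eta_0$ could be removed because $\phi_k$ is bounded and
$1-\phi_k(\lambda)=O(\lambda)$. Equation (\ref{LK}) is an instance of
Gangolli's L\'evy-Khinchin formula \cite{Gangolli}.

The difficulty is to evaluate $\Psi$, since the functions $\phi_k$ have no
elementary form in this symmetry class. We shall construct distributions
$\mu_j$ of $\lambda$ for which the average of $\phi_k(\lambda)$ is a product of
gamma functions, and then expand the weight $\lambda^{-3/2}$ in them.

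Put $\alpha=n/2$, $\beta=(n+1)/2$ and $(a)_v=\Gamma(a+v)/\Gamma(a)$. We raise
the second of Eqs.~(\ref{add}) to the power $\nu$ and expand it binomially in
$q$ and $\bar q$. The phase of $q$ is uniform, so that
\begin{equation}
\av{D'^{\,\nu}}_u=D^\nu(1-R)^\nu\sum_{m\ge0}\frac{(\nu)_m^2}{m!^2}\,R^m
\av{|q|^{2m}}_u . \label{exp1}
\end{equation}
For a standard complex Gaussian vector $\chi$ the average of
$|\exp(\chi^Tr\chi/2)|^2$ equals $D^{-1/2}$. Expanding the exponential and
using $\av{|\chi|^{4m}}=(n)_{2m}=4^m(\alpha)_m(\beta)_m$, we find
\begin{equation}
D^{-1/2}=\sum_{m\ge0}\frac{(\alpha)_m(\beta)_m}{m!^2}\av{|q|^{2m}}_u .
\label{exp2}
\end{equation}

A suitable average over $R$ turns the first series into the second. Let
$\nu=n+1+j$ with $j=0,1,2,\dots$. Take $R$ to be the product of independent
${\rm Beta}(\alpha,\nu-\alpha)$ and ${\rm Beta}(\beta,\nu-\beta)$ variables,
so that $\av{R^v}=(\alpha)_v(\beta)_v/(\nu)_v^2$. We define $\mu_j$ by
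multiplying this distribution by $(1-R)^{-\nu}$ and normalizing. This is
possible, since for $0\le v<\frac12$ the binomial series and the Gauss sum give
\begin{align*}
\av{(1-R)^{-\nu}\lambda^v}
&=\frac{(\alpha)_v(\beta)_v}{(\nu)_v^2}\,{}_2F_1(\alpha+v,\beta+v;\nu+v;1)\\
&=\frac{(\alpha)_v(\beta)_v}{(\nu)_v^2}\,
\frac{\Gamma(\nu+v)\Gamma(j+\frac12-v)}{\Gamma(\nu-\alpha)\Gamma(\nu-\beta)} .
\end{align*}
Dividing by the value at $v=0$, we have
\begin{equation}
\int\lambda^v\,d\mu_j=(\alpha)_v(\beta)_v\,
\frac{(j+n)!\;\Gamma(j+\frac12-v)}{\Gamma(j+n+1+v)\,\Gamma(j+\frac12)} .
\label{Mellin}
\end{equation}

By (\ref{exp1}) and (\ref{exp2}), the average of $D(MM_\eta)^\nu$ over $u$ and
$\mu_j$ equals $C_jD(M)^{\nu-1/2}$ for every $M$, with a constant $C_j$. We
multiply this identity by $\phi_k(M)$ and integrate over the group. On the left
side we substitute $M\to MM_\eta^{-1}=MM_{-\eta}$ and use the product formula.
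This gives
\[
\int\phi_k(\lambda)\,d\mu_j\,\int dM\,D^\nu\phi_k
=C_j\int dM\,D^{\nu-1/2}\phi_k .
\]
The same relation holds with $\phi_k$ replaced by 1. The ratio of the two,
together with (\ref{Berezin}), yields
\begin{equation}
F_j(k)\equiv\int\phi_k(\lambda)\,d\mu_j=\frac{B_{\nu-1/2}(k)}{B_\nu(k)}
=\prod_{p=1}^n\frac{f(t_j,k_p)}{f(t_j,i\rho_p)}, \label{Fj}
\end{equation}
where
\begin{equation}
f(t,k)=\frac{\Gamma(t+ik)\,\Gamma(t-ik)}
{\Gamma(t+\frac12+ik)\,\Gamma(t+\frac12-ik)},\qquad t_j=j+\frac{n+1}2 .
\end{equation}

It remains to expand the weight in (\ref{LK}). We introduce the positive
numbers
\begin{equation}
c_j=\frac{2}{\pi n}\left(2j+n+\tfrac12\right)
\frac{\Gamma(j+\frac12)\,\Gamma(j+n+\frac12)}{j!\,(j+n)!} \label{cj}
\end{equation}
and, for $0<v<\frac12$, the sequence
\[
V_j=\frac{\Gamma(j+n+\frac12)\,\Gamma(j+\frac12-v)}{\Gamma(j)\,\Gamma(j+n+v)},
\qquad V_0=0 .
\]
The identity
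\[
(j+n+\tfrac12)(j+\tfrac12-v)-j(j+n+v)=(\tfrac12-v)(2j+n+\tfrac12)
\]
shows that $c_j$ times (\ref{Mellin}) is proportional to $V_{j+1}-V_j$. The sum
over $j$ therefore telescopes:
\begin{equation}
\sum_{j<N}c_j\int\lambda^v\,d\mu_j
=\frac{2(\alpha)_v(\beta)_v}{\pi n}\,\frac{V_N}{\frac12-v}
=\frac{\langle\Theta_N^{\,v-1/2}\rangle}{\pi(\frac12-v)}
=\int_0^\infty\frac{d\lambda}{\pi\lambda^{3/2}}\,\lambda^v\,
{\rm Prob}(\Theta_N<\lambda).
\end{equation}
Here $\Theta_N$ is the product of a ${\rm Beta}(\beta,N+\alpha)$ variable and a
${\rm Gamma}(\alpha+1)$ variable, divided by a ${\rm Gamma}(N)$ variable, all
three independent. The second equality follows from their moments and from
$\beta=\alpha+\frac12$.

A positive measure is determined by its Mellin transform on an interval. Thus
$\sum_{j<N}c_j\mu_j$ has the density
${\rm Prob}(\Theta_N<\lambda)/\pi\lambda^{3/2}$. Since $\Theta_N\to0$ in
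probability, the full sum $\sum_jc_j\mu_j$ is exactly the weight in (\ref{LK}).
We arrive at
\begin{equation}
\Psi(k)=\sum_{j=0}^\infty c_j
\left[1-\prod_{p=1}^n\frac{f(t_j,k_p)}{f(t_j,i\rho_p)}\right]. \label{Psi}
\end{equation}

To invert the transform (\ref{LK}) we need the growth of $\Psi$ at large real
$k$. Let $a(t)=\ln(1+k_p^2/t^2)$, which is convex and decreasing. The product
representation of the gamma function gives
\[
\ln\frac{f(t,k_p)}{f(t,0)}=-\sum_{m\ge0}[a(t+m)-a(t+m+\tfrac12)]
\le-\tfrac12a(t).
\]
Since $F_j(0)\le1$, it follows that $0<F_j(k)\le(1+|k|^2/t_j^2)^{-1/2}$. All
terms of (\ref{Psi}) are thus nonnegative, and those with $t_j\le|k|$ are at
least $c_j(1-2^{-1/2})$. As $c_j\to4/\pi n$, the function $\Psi$ grows at least
linearly in $|k|$.

Consequently $e^{-s\Psi}$ is integrable with the Plancherel density
\begin{equation}
m(k)=\prod_pk_p\tanh\pi k_p\,
\prod_{p<p'}\prod_\pm(k_p\pm k_{p'})\tanh\pi(k_p\pm k_{p'}),
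\end{equation}
and the spherical inversion formula \cite{Helgason} applies. For every $n$ and
every $L>0$ the variables $x_p$ have the joint probability density
\begin{equation}
P(x;s)=\mathcal N_n\prod_p\sinh2x_p\prod_{p<p'}|\sinh^2x_p-\sinh^2x_{p'}|
\int_{\mathbb R^n}dk\;m(k)\,\phi_k(x)\,e^{-s\Psi(k)} . \label{joint}
\end{equation}
The normalization constant $\mathcal N_n$ does not depend on $s$. Equations
(\ref{Psi}) and (\ref{joint}) determine the distribution of the conductance,
and of any other function of the $T_p$, from the ballistic to the localized
regime.

\section{Lyapunov spectrum and localization length}\label{s.3}

The quantities $H_p(M)$ measure the growth of the solutions along the contact.
They are unchanged under $M\to UM$, and the distribution of $M$ is conjugation
invariant. Equations (\ref{phi}) and (\ref{LK}) therefore mean that
\begin{equation}
\Big\langle\exp\sum_p\theta_pH_p\Big\rangle=e^{-s\Psi(k)},\qquad
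ik_p=\rho_p+\theta_p/2 . \label{GLE}
\end{equation}
So far $k$ is real. By Stirling's formula the terms of (\ref{Psi}) are
$O(j^{-2})$ locally uniformly in $k$, so that $\Psi$ is analytic for
$|\im k_p|<(n+1)/2$. When the Fourier transform of a finite positive measure
continues analytically to such a tube, the continuation is its Laplace
transform \cite{Lukacs}. Hence (\ref{GLE}) holds for all real $\theta$ with
$|2\rho_p+\theta_p|<n+1$, and generates all joint cumulants of the $H_p$ at any
length.

The case $n=1$ provides a check. Here $c_j=(4/\pi)(t_j-\frac14)f(t_j,i/2)$, and
the series telescopes because
$(t-\frac14)f(t,k)=1/f(t+\frac12,k)-1/f(t-\frac12,k)$. The result is
$\Psi=(4/\pi)k\coth\pi k$, that is,
$-\Psi=(2/\pi)(1+\theta)\tan(\pi\theta/2)$ for $-3<\theta<1$. Both the function
and its range agree with the weak-disorder result of Ref.~\cite{CTT}.

The mean values of the $H_p$ can be found in closed form by the argument that
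Newman \cite{Newman} used for isotropic random matrices. The subspace spanned
by $Me_1,\dots,Me_p$ is the image of that spanned by $e_1,\dots,e_p$ under
some matrix of ${\rm U}(n)$. By isotropy, each new Q-state therefore adds to
$H_1+\dots+H_p$ an independent term, distributed as the same sum for the single
matrix $M_\eta$.

Let $X,Y\in\mathbb R^p$ be the real and imaginary parts of the first $p$
components of $u$. By (\ref{Meta}), the Gram determinant of
$M_\eta e_1,\dots,M_\eta e_p$ is
\[
\det\Big[1+\frac2\eta(XY^T+YX^T)+\frac4{\eta^2}XX^T\Big]
=\Big|1+\frac{2\omega}\eta\Big|^2,\qquad
\omega=X\cdot Y+i|X|\sqrt{1-|Y|^2}.
\]
The added term is thus $\ln|1+2\omega/\eta|$. It is square integrable in
$\eta$, so the cutoff can be removed in the mean value. Its symmetric integral
with the weight $d\eta/\pi$ equals $2\im\omega$.

For a uniform unit vector, $\im\omega=Q\sqrt{Q'}$. Here $Q=1-|Y|^2$ and
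$Q'=|X|^2/Q$ are independent, with the distributions
${\rm Beta}(n-\frac p2,\frac p2)$ and ${\rm Beta}(\frac p2,n-p)$ (for $p=n$,
$Q'=1$). Their moments give $\av{H_1+\dots+H_p}=s\Lambda_p$, where
\begin{equation}
\Lambda_p=\frac2n\,
\frac{\Gamma\left(\frac{p+1}2\right)\Gamma\left(n+1-\frac p2\right)}
{\Gamma\left(\frac p2\right)\Gamma\left(n+\frac12-\frac p2\right)} .
\label{Lambda}
\end{equation}

To pass to the $x_p$, write the polar decomposition $M=U'e^xU$, in which $U$
can be taken Haar distributed. Let $U_p$ be its leading $p\times p$ block. Then
\[
\ln|\det\re U_p|\le(H_1+\dots+H_p)-(x_1+\dots+x_p)\le0,
\]
and the left side has a finite mean that does not depend on $L$. By the
Furstenberg-Kesten theorem \cite{FK}, applied to the exterior powers of $M$,
we have $x_p/s\to\Lambda_p-\Lambda_{p-1}$ with probability one, where
$\Lambda_0=0$.

In particular, (\ref{Lambda}) gives $\Lambda_n=1$ and $\Lambda_{n-1}=1-1/n^2$.
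The conductance of a long contact therefore behaves as $\ln G\simeq-2L/\xi$,
with
\begin{equation}
\xi=nl=\frac{n}{\kappa\gamma}. \label{xi}
\end{equation}

\section{Conductance deviation on a plateau}\label{s.4}

Since the distribution of $G(E)$ does not depend on $E$, the mean
$\av{g_n}=n-\av G$ is fixed by (\ref{joint}). The fluctuations of $g_n$ also
involve correlations between different energies. We now derive elementary
bounds for both. Below, $\|\cdot\|$ is the root mean square, averages include
the vector $u$ of the added state, and $\varepsilon^2=s/n^2=L/\xi$.

An increase of $s$ by $ds$ adds Q-states at the left end with intensity
$ds\,d\eta/\pi$. The integral of $1/\pi(\zeta-i\eta)$ over $|\eta|<\eta_0$
tends to one uniformly in $\zeta$, and $h$ is bounded. Equation (\ref{dG})
therefore gives
\begin{equation}
Z\equiv\frac{d\av{g_n}}{ds}=\av{\re h}=\av{\frac{\tau^2}{1-q_1^2}} .
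\label{Z}
\end{equation}
In the last step we used the substitution $u\to iu$, which reverses the signs
of $q$ and $y$. As $\tau\le1-q_1^2\le1$ and $\av\tau=\av G/n$, we obtain
\begin{equation}
\av G^2/n^2\le Z\le\av G/n\le1,\qquad\text{and hence}\qquad \av{g_n}\le s .
\label{Zrough}
\end{equation}

For the fluctuations we use the variance identity of Last and Penrose (Theorem
1.5 of Ref.~\cite{LP}). Let $F$ be a square integrable function of the Poisson
configuration, and $\mathcal DF$ its change when one state
$(z,\epsilon,W,u)$ is inserted. Then
\begin{equation}
\Var F=\frac\kappa\Delta\int_0^Ldz\int d\epsilon\,
\av{\av{\mathcal DF}_<^{\,2}} . \label{LPid}
\end{equation}
The inner average is over the states to the left of $z$. The outer one is over
the other states and over $W$ and $u$.

The inserted state lies inside the contact, where (\ref{dG}) does not apply.
The inner average, however, allows us to move it to the end. Let $M_<$ and
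$M_>$ be the transfer matrices of the parts to the left and to the right of
$z$. The conductance is unchanged by transposition of $M$ and by unitary
factors on either side, and $M^T$ differs from $M$ only by such factors. Hence
$\int dU\,G(M'UM_<)=\int dU\,G(M_<UM')$ for any $M'$. By conjugation
invariance,
\[
\av{G(M'M_<)}_<=\av{G(M_<M')}_< .
\]
We apply this, at each energy, to $M'=M_>M_\eta$ and to $M'=M_>$. Under the
inner average we may then replace $-\mathcal DG(E)$ by the expression
(\ref{dG}) for the conductor $M_<M_>$. This conductor has the distribution of
the whole contact, and its parameters $h(E)$ and $\zeta(E)$ do not depend on
$\epsilon$ or $W$. After the replacement we bound the squared inner average by
the average of the square.

For $F=G(E)$ this procedure and (\ref{hbound}) give
\begin{equation}
\Var G\le s\av{\int\frac{d\eta}\pi\Big(\re\frac h{\zeta-i\eta}\Big)^2}
=s\av{\frac{|h|^2}{2\zeta_1}}\le\frac s2\av{\zeta_1}=\frac s2 . \label{varG}
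\end{equation}
The right side is the variance of a sum of independent dips. Thus interference
never increases the variance at a fixed energy.

Next we use the averages over the unit sphere
\[
\av{|u^TSu|^2}_u=\frac{2\tr S^\dagger S}{n(n+1)},\qquad
\Var_u(u^\dagger Ku)\le\frac{\tr K^2}{n(n+1)},
\]
which hold for symmetric $S$ and Hermitian $K$. We take $S=r$, $S=rT$ and
$K=r^\dagger r$. In each case the trace is at most $n-G$, whose mean is at most
$s$. The phases of $q$ and $y$ are uniform, and $\av\tau_u=G/n$. Together with
(\ref{varG}) this yields
\begin{equation}
\|q\|\le\sqrt2\,\varepsilon,\qquad
\|q_1\|,\ \|\re y\|,\ \|\im y\|\le\varepsilon,\qquad
\Var\tau\le\tfrac32\varepsilon^2 . \label{small}
\end{equation}

From (\ref{Z}) and (\ref{small}),
\[
0\le Z-\frac{\av G^2}{n^2}=\Var\tau+\av{\frac{\tau^2q_1^2}{1-q_1^2}}
\le\frac{5s}{2n^2}.
\]
Let us compare $\av G$ with $G_0=n/(1+\sigma)$, which solves
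$dG_0/ds=-G_0^2/n^2$. The left inequality implies $\av G\le G_0$. The right one
then implies $d(G_0-\av G)/ds\le5s/2n^2$. Integrating, and inserting the result
back into the bounds for $Z$, we find for all $n$ and $L$
\begin{equation}
0\le\av{g_n}-\frac{n\sigma}{1+\sigma}\le\frac54\sigma^2,\qquad
\left|Z-\frac1{(1+\sigma)^2}\right|\le\frac{5L}{2\xi}. \label{mean}
\end{equation}
The first relation is Ohm's law with the mean free path $l$, with an error
bounded uniformly in $n$.

We now compare $g_n$ with the sum of independent dips,
$g^{(0)}=\Delta^{-1}\int_0^\Delta dE\sum_i(1+\eta_i^2)^{-1}$, whose mean is
$s$. For this part we assume $\av{\delta^3}<\infty$. For $F=g_n-Zg^{(0)}$ the
replacement described above turns $\mathcal DF$ into
\begin{equation}
\frac1\Delta\int_0^\Delta dE\left[\frac{\re h-Z}{1+\eta^2}
-\frac{\eta\,\im h}{1+\eta^2}
-\re\frac{hq}{(\zeta-i\eta)(1-i\eta)}\right]. \label{DF}
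\end{equation}
By (\ref{hbound}), $|h||1-i\eta|/|\zeta-i\eta|\le|h|+|q|\le3$. The modulus of
the last term is therefore at most $3|q|/(1+\eta^2)$.

As functions of $\epsilon$, the three terms of (\ref{DF}) are thus equal to, or
bounded by, convolutions with the kernels $1/(1+\eta^2)$ and $\eta/(1+\eta^2)$.
The Fourier transforms of both kernels are bounded by $\pi W/2=\Delta\,\delta$.
The Plancherel theorem and the triangle inequality, used in (\ref{LPid}), give
\begin{equation}
\sqrt{\Var F}\le\Sigma\,\big(\|\re h-Z\|+\|\im h\|+3\|q\|\big),\qquad
\Sigma^2=\kappa L\av{\delta^2}. \label{varF}
\end{equation}
We have $\re h=\tau^2-q_1\tau^2/\zeta_1+2\re y$, where $\tau^2/\zeta_1\le2$ and
$\Var\tau^2\le4\Var\tau$. Since $Z$ is the mean of $\re h$, Eq.~(\ref{small})
gives $\|\re h-Z\|\le(\sqrt6+4)\varepsilon$. Also $\|\im h\|\le2\varepsilon$.
The bracket in (\ref{varF}) is then at most
$(\sqrt6+6+3\sqrt2)\varepsilon<13\varepsilon$.

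Finally we replace $g^{(0)}$ by the total area of the dips centered on the
plateau,
\begin{equation}
g^*=\sum_{0<\epsilon_i<\Delta}\delta_i,\qquad
\av{e^{-vg^*}}=\exp\big[-\kappa L\av{1-e^{-v\delta}}\big]. \label{gstar}
\end{equation}
This is a compound Poisson variable with mean $s$ and variance $\Sigma^2$. It
differs from $g^{(0)}$ only through the Lorentzian smearing of the plateau
edges. By Campbell's formula and the Plancherel theorem,
\[
\Var(g^{(0)}-g^*)=\frac{\kappa L}\Delta\av{\delta^2\int\frac{dt}{2\pi}\,
\big(1-e^{-W|t|/2}\big)^2\,\frac{4\sin^2(t\Delta/2)}{t^2}} .
\]
Bounding the sine by one, we see that the integral is at most
$(4\ln2/\pi)W<\Delta\,\delta$. Collecting the estimates, we obtain for all $n$
and $L$
\begin{equation}
g_n=\av{g_n}+Z\,(g^*-s)+\mathcal R,\qquad
\|\mathcal R\|\le13\,\Sigma\sqrt{L/\xi}+Z\sqrt{\kappa L\av{\delta^3}} .
\label{law}
\end{equation}

\section{Discussion of the results}\label{s.A}

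For narrow levels of equal width and $L\ll l$, Eq.~(\ref{law}) reduces to the
ZRSW law, since $g^*$ is then $\gamma n$ times a Poisson variable and $Z\to1$.
It extends that law in two directions.

First, the widths may fluctuate. For Gaussian matrix elements $\delta$ has the
gamma distribution with shape $n$ and scale $\gamma$. Then $g^*$ vanishes with
probability $e^{-\kappa L}$, and for $g>0$ it has the density
\begin{equation}
P^*(g)=e^{-\kappa L-g/\gamma}\sum_{N\ge1}\frac{(\kappa L)^N}{N!}\,
\frac{g^{Nn-1}}{\gamma^{Nn}\,(Nn-1)!}.
\end{equation}
This takes the place of the interpolation of the Poisson formula to noninteger
arguments in Ref.~\cite{ZRSW}. The variance exceeds the Poisson value by the
factor $1+1/n$.

Second, the contact need not be shorter than the mean free path. For narrow
levels, the remainder in (\ref{law}) is small compared with the fluctuating
term whenever $n\gg\sigma(1+\sigma)^4$. In this range multiple scattering
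preserves the compound Poisson shape. It reduces the mean by the factor
$1+\sigma$ and the width by the factor $(1+\sigma)^2$.

With the values $\kappa=(1/320)\,{\rm nm}^{-1}$ and $\gamma=0.016$ fitted in
Ref.~\cite{ZRSW}, we find $l=20\,\mu$m and $\xi=20n\,\mu$m. The localization
length is $n$ times the lower estimate given there. For $n=6$ and
$L=1.2\,\mu$m, Eq.~(\ref{mean}) places $\av{g_n}$ between $0.339$ and $0.345$,
where the linear law gives $0.36$. For $L=10\,\mu$m it places $\av{g_n}$ between
$2$ and $2.32$, where the linear law gives $3$. At this length $L/\xi$ is only
$1/12$. This agrees with the finding of ZRSW that the higher plateaus are
destroyed while no localization is seen.

The statistics differs from that of a DMPK wire with the same mean free path.
There the exponents are equally spaced, $x_p\simeq(n+1-p)L/(n+1)l$ \cite{RMP}.
Our spectrum (\ref{Lambda}) has twice their sum, and is not equally spaced: for
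$n=2$ the ratio $x_1/x_2$ tends to 3 instead of 2. For large $n$ the largest
exponent is $x_1\simeq2\sqrt{n/\pi}\,L/l$ instead of $L/l$. The localization
lengths, $nl$ and $(n+1)l$, agree only asymptotically.

Let us state the limits of these results. They are exact for the model of
Sec.~\ref{s.1}, which we have not derived from a microscopic donor potential.
It omits the transition regions between plateaus and any systematic difference
between the couplings of different modes. The distribution at a fixed gate
voltage is obtained exactly, but that of the plateau average only up to the
remainder in (\ref{law}). The constant 13 is not optimized. It is too large to
certify the shape of the distribution for the parameters of Ref.~\cite{ZRSW},
and (\ref{law}) does not determine the shape for $L\gtrsim\xi$.

\section{Conclusion}\label{s.5}

We have summed indirect backscattering in a multimode quantum point contact to
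all orders. The joint distribution of the transmission eigenvalues is a
spherical function integral, with an exponent given by a single series of gamma
functions. At a given $n$ it depends on the disorder only through
$\kappa\gamma L$. All Lyapunov exponents are known in closed form, and the
localization length is $n/\kappa\gamma$.

The Poisson distribution of the conductance deviation is the short-contact
limit of a shifted and rescaled compound Poisson law. We have bounded the error
of this law explicitly. In a contact with many modes and narrow levels it
remains valid beyond the mean free path.

\end{document}
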